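\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{On the isotopism classes of biprojective commutative semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the biprojective commutative semifields of odd order $q^{2l}$ for $q>(2l)^{10}$, with no restriction on the two defining automorphisms of $\F_{q^l}/\F_q$ or on the coefficients. They are the fields and the semifields of Albert, Dickson, Budaghyan--Helleseth, Zhou--Pott and G\"olo\u{g}lu--K\"olsch. For every odd $q$ and every $l>2$, we also show that the Budaghyan--Helleseth family has exactly $\phi(l)/2$ isotopism classes. This corrects the main theorem of arXiv:1805.01637.

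\medskip
\noindent\textbf{Keywords:} commutative semifield, biprojective map, Budaghyan--Helleseth family, isotopism.
\end{abstract}

\section{Introduction}

A finite \emph{presemifield} is a finite vector space over $\F_p$ with a bilinear multiplication that has no zero divisors. Two multiplications $*$ and $*'$ are \emph{isotopic} if $L(v*w)=M(v)*'N(w)$ for some additive bijections $L,M,N$. They are \emph{strongly isotopic} if one can take $M=N$. For odd $p$, every commutative multiplication is the polarization
\[
F(v,w)=F(v+w)-F(v)-F(w)
\]
of a quadratic map $F$. We call $F$ \emph{planar} if its polarization has no zero divisors. Two planar maps are \emph{equivalent} if their polarizations are strongly isotopic.

Let $q$ be a power of the odd prime $p$, let $K=\F_{q^l}$, and let $\Tr$ be the trace from $\F_{q^{2l}}$ to $K$. The presemifield $BH(q,l,d)$ of Budaghyan and Helleseth \cite{BH}, found independently by Zha and Wang \cite{ZW}, is given in the form of \cite{MP} by
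\begin{equation}\label{eq:BH}
X\mapsto\bigl(X^{q^l+1},\ \Tr(\beta X^{q^d+1})\bigr),\qquad X\in\F_{q^{2l}}.
\end{equation}
Here $\beta$ is a nonsquare, $\gcd(l,d)=1$ and $l+d$ is odd. Feng and Li \cite{FL} studied the isotopism classes of this family.

G\"olo\u{g}lu and K\"olsch \cite{GK} placed the family in a much larger class. A map $F=(f,g):K^2\to K^2$ is \emph{$(\sigma,\tau)$-biprojective} if
\[
f=a_0x^{\sigma+1}+b_0x^\sigma y+c_0xy^\sigma+d_0y^{\sigma+1},\qquad
g=a_1x^{\tau+1}+b_1x^\tau y+c_1xy^\tau+d_1y^{\tau+1},
\]
where $\sigma,\tau\in\operatorname{Gal}(K/\F_q)$ and the coefficients lie in $K$. The class also contains the commutative twisted fields of square order \cite{Al}, the Dickson semifields \cite{Di} and the Zhou--Pott semifields \cite{ZP}. In it, G\"olo\u{g}lu and K\"olsch found the first family with exponentially many isotopism classes of commutative semifields of odd order. Its autotopism groups were determined in \cite{KLT}. The planar maps with $\sigma=\tau$ were classified, for all odd $q$, by Chan and Xiong \cite{CX}. To our knowledge, no classification has been published for unequal automorphisms.

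Our main result treats the whole class when $q$ is large compared with $l$.

\begin{thm}\label{main}
Let $q>(2l)^{10}$ be odd. Every planar biprojective map of $K^2$ is equivalent to one of the following, where $\nu$ is a nonsquare of $K$ and all automorphisms fix $\F_q$.
\begin{enumerate}
\item[\rm(A)] $X^{\rho+1}$ on $\F_{q^{2l}}$, where the automorphism $\rho$ has odd order.
\item[\rm(BH)] The map \eqref{eq:BH}.
\item[\rm(ZP)] $(x^{\rho+1}+\nu y^{\rho+1},\ x^{\rho'}y)$, where $\rho,\rho'$ are automorphisms of $K$ and $\rho$ has odd order.
\item[\rm(GK)] $(x^{\rho+1}+\nu y^{\rho+1},\ x^{\rho'}y+c\nu^{-1}xy^{\rho'})$, where $l=2n$ with $n\ge3$ odd, $\rho$ has order $n$, $x^{\rho'}=(x^{\rho})^{q^n}$ and $c\in\F_{q^n}^*$.
\end{enumerate}
\end{thm}

All these maps are planar, by the papers cited above. Taking $\rho=1$ gives the field in (A) and the Dickson semifields in (ZP). We have not been able to remove the bound on $q$, so the completeness of the list for small $q$ remains open.

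Our second result needs no such bound.

\begin{thm}\label{bh}
Let $q$ be odd, $l>2$ and $0<d,d'<l$. Then $BH(q,l,d)$ and $BH(q,l,d')$ are isotopic if and only if $d'=d$, or $l$ is even and $d'=l-d$.
\end{thm}

Theorem 4.1 of \cite{FL} (we refer to the arXiv version) admits the second alternative only for $q\equiv1\pmod4$. It therefore counts $\phi(l)$ classes when $q\equiv3\pmod4$ and $l$ is even. We give an explicit isotopism that works for all odd $q$. The corrected number $\phi(l)/2$ agrees with the total quoted in \cite[Table 1]{GK}.

The use of Lang--Weil estimates to classify semifields over large fields goes back to Menichetti \cite{Me}. The difficulty is to find an absolutely irreducible variety of zero divisors that is defined over $\F_q$. In the main case we encode $F$ by a $4$-regular graph on $l$ vertices. Small subgraphs give explicit points on a component of the variety, and we use these points to show that the component equals its Frobenius conjugates.

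Section 2 collects preliminaries, and Section 3 proves Theorem \ref{bh}. Section 4 treats maps with a component of rank one. Section 5 treats trivial or equal automorphisms. Section 6 treats the remaining maps and completes the proof of Theorem \ref{main}.

\section{Preliminaries}

Let $F=(f,g)$ be planar and $(\sigma,\tau)$-biprojective. Enlarging $\F_q$ preserves the bound on $q$, so we assume that $\sigma$ and $\tau$ generate $\operatorname{Gal}(K/\F_q)$. If $l=1$, the presemifield is two-dimensional, and hence strongly isotopic to a field. So let $l\ge2$.

Up to equivalence we may make linear substitutions, interchange the components, and apply an additive bijection to a component. In particular, either automorphism may be replaced by its inverse.

Write $[u,v]$ for the determinant of two vectors and $K_\tau$ for the fixed field of $\tau$. If $\tau\ne1$, then $g(v)=[\psi v,v]$ for a unique $\tau$-semilinear map $\psi$. The \emph{rank} of $g$ is the rank of $\psi$. If $\tau$ has order $e$, the characteristic polynomial of $\psi^e$ has coefficients in $K_\tau$. If it has a root in $K_\tau$, then $\psi$ has an eigenvector by Hilbert's Theorem 90, so $g$ has a nontrivial zero.

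\begin{lemma}\label{comp}
Suppose that $\tau$ has order $e>1$.
\begin{enumerate}
\item[\rm(i)] If $g$ does not have rank two, then $g=x^\tau y$ in suitable coordinates.
\item[\rm(ii)] If $g$ has rank two, then $\psi^e$ has distinct eigenvalues. If $g$ also has a nontrivial zero, then $g$ is a multiple of $x^\tau y+cxy^\tau$ in suitable coordinates.
\item[\rm(iii)] If $e$ is even, then $g$ has a nontrivial zero, $f$ has none, and $\sigma$ has odd order.
\item[\rm(iv)] If $e=2$, then we may take $g=x^\tau y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By planarity, $g(v,\cdot)$ is surjective for $v\ne0$. This excludes $g=0$ and $g=cx^{\tau+1}$, and (i) follows.

For (ii), a double eigenvalue would lie in $K_\tau$, so we may assume that $g(1,0)=0$. Then $\psi(x,y)=(bx^\tau+dy^\tau,-cy^\tau)$, and the polarization at $(1,0)$ is $by+cy^\tau$. Its surjectivity says that $b$ and $-c$ have different norms to $K_\tau$. These norms are the eigenvalues of $\psi^e$. Taking a second eigenvector as basis vector gives $d=0$.

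Let $e$ be even, and let $\chi$ be a nontrivial additive character of $K$. The quadratic Gauss sum $\sum_v\chi(g(v))$ equals $\pm q^l$. The map $g$ is invariant under the $|K_\tau|+1$ scalars $\lambda$ with $\lambda^{\tau+1}=1$. So the sum is $1$ modulo $|K_\tau|+1$, and hence equals $q^l$. Thus $g$ has $2q^l-1$ zeros. Now choose $\lambda\neq0$ with $\lambda^\tau=-\lambda$. If $f(v)=0$, then $F(v,\lambda v)=0$, so $v=0$. The first assertion, applied to $f$, then shows that $\sigma$ has odd order.

Finally, if $e=2$, then $x^\tau y+cxy^\tau$ is an additive function of $x^\tau y$. This function must be bijective, which gives (iv).
\end{proof}

Let $k$ be an algebraic closure of $\F_q$. We treat the conjugates $v_i=v^{q^i}$, $i\in\mathbb Z/l$, as independent variables in $V_i=k^2$, and we index conjugates of scalars in the same way. The Frobenius map $\Phi$ raises coordinates to the $q$-th power and shifts their indices. Its fixed points are the \emph{rational} points. A variety, or a polynomial up to scalars, is \emph{stable} if $\Phi$ preserves it, that is, if it is defined over $\F_q$. Irreducibility always refers to $k$.

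Let $s$ and $t$ be the shifts of the indices induced by $\sigma$ and $\tau$. When convenient we multiply all indices by a unit modulo $l$. A variety is stable if it is fixed by $\Phi^l$ and by powers of $\Phi$ whose shifts generate $\mathbb Z/l$.

Except in Section 3, we assume that $q>(2l)^{10}$.

\begin{lemma}\label{LW}
An irreducible affine variety defined over $\F_q$, of dimension $r$ with $1\le r\le2l$ and of degree $\delta\le4l^2$, has at least two rational points.
\end{lemma}

\begin{proof}
By \cite[Theorem 7.1]{CM}, if $q>2(r+1)\delta^2$, then the number of rational points differs from $q^r$ by at most $(\delta-1)(\delta-2)q^{r-1/2}+5\delta^{13/3}q^{r-1}$. Under our assumptions this is less than $0.995\,q^r$.
\end{proof}

\section{Isotopism classes of the Budaghyan--Helleseth presemifields}

We prove Theorem \ref{bh}. By \cite[Section 2]{FL}, the strong isotopism class of \eqref{eq:BH} does not depend on $\beta$, and it does not change when $d$ is replaced by $2l-d$. Fix $\omega\ne0$ with $\omega^{q^l}=-\omega$.

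Let $l$ be even, so that $d$ is odd. Then $\omega$ is a nonsquare, and we take $\beta=\omega^{-1}$. Put $X=x+\omega y$ and $x^\tau=x^{q^d}$. Up to a scalar in the second component, \eqref{eq:BH} becomes
\[
F_c=(x^2-\omega^2y^2,\ x^\tau y+cxy^\tau),\qquad c=\omega^{q^d-1}.
\]
Replacing $d$ by $l+d$ gives $F_{-c}$. Choose $\eta,\mu\in\F_{q^2}\subseteq K$ with $\eta^{q+1}=-1$ and $\mu^{q-1}=\eta^2$, and define
\[
M(x,y)=(\mu x,\mu\eta y),\qquad N(x,y)=(x,\eta^{-1}y).
\]
Since $\mu^\tau=\mu\eta^2$ and $\eta^\tau=-\eta^{-1}$, substitution gives
\[
F_c(Mv,Nw)=M\bigl(F_{-c}(v,w)\bigr).
\]
So $BH(q,l,d)$ is isotopic to $BH(q,l,l+d)$, and hence to $BH(q,l,l-d)$.

For the converse, let $l>2$ be arbitrary and write $q=p^h$. The product of $X$ and $\lambda X$ has first component $\Tr(\lambda)X^{q^l+1}$. For $\lambda\in\omega K$, its second component is
\begin{equation}\label{eq:ker}
(\lambda+\lambda^{q^d})P(X),\qquad P(X)=\beta X^{q^d+1}-(\beta X^{q^d+1})^{q^l}.
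\end{equation}
Regard the $\F_p$-determinant of multiplication by $X$ as a polynomial in the variables $X_i=X^{p^i}$. By \eqref{eq:ker}, it is a nonzero constant times the product of the conjugates $P_i$ of $P$, for $i\in\mathbb Z/lh$.

Each $P_i$ is a quadratic form of rank four in $X_i,X_{i+lh},X_{i+dh},X_{i+dh+lh}$. For $i\ne j$, the spaces spanned by the partial derivatives of $P_i$ and of $P_j$ meet nontrivially exactly when $i-j\equiv\pm dh\pmod{lh}$.

An isotopism identifies the two determinants, up to a constant, by an $\F_p$-linear substitution. This substitution commutes with conjugation, so it maps each $P_i$ to a multiple of $P'_{i+e}$ for one fixed $e$. Hence $d'\equiv\pm d\pmod l$. If $d'=l-d$, then $l$ is even, because $l+d$ and $l+d'$ are both odd. This proves Theorem \ref{bh}.

\section{Maps with a component of rank one}

\begin{thm}\label{rankone}
If $\tau\ne1$ and $g=x^\tau y$, then $F$ is equivalent to a map of type {\rm(ZP)}.
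\end{thm}

By Lemma \ref{comp}(iii), the order $n$ of $\sigma$ is odd. Put $m=l/n$. For $\alpha\in K^*$, let $\beta=-\alpha^\tau$, $v=(x,y)$ and $w=(\alpha x,\beta y)$. Then $g(v,w)=0$, so $f(v,w)\ne0$ whenever $v\ne0$. The $(\sigma+1)$-th powers in $K$ are the squares, so the case $\alpha=1$ lets us normalize
\[
f=\nu x^{\sigma+1}+bx^\sigma y+cxy^\sigma+y^{\sigma+1},
\]
where $\nu\in K_\sigma$ is a nonsquare of $K$. If $\sigma=1$, we take $b=c$. If $\tau=\sigma^{\pm1}$, we first arrange that $\tau=\sigma$, and we subtract $bg$ from $f$ to get $b=0$. It remains to show that $b=c=0$.

Put $u=\alpha+\alpha^\sigma$, $u'=\beta+\beta^\sigma$, $z=\alpha^\sigma+\beta$ and $z'=\alpha+\beta^\sigma$. Then
\[
f(v,w)=[v^\sigma,Mv],\qquad M=\begin{pmatrix}-cz'&-u'\\ \nu u&bz\end{pmatrix}.
\]
Let $\Pi=M^{\sigma^{n-1}}\cdots M^\sigma M$, $T=\tr\Pi$ and $\delta=T^2-4\det\Pi$. Since $[v^\sigma,Mv]$ has no nontrivial zero, $\delta$ is a nonsquare of $K_\sigma$ for every $\alpha\ne0$.

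The conjugates $\delta_r$, $r\in\mathbb Z/m$, are forms in the variables $\alpha_i$, where $\beta_i=-\alpha_{i+t}$. Applying Lemma \ref{LW} to the hypersurface $Y^2=\prod_r\delta_r$, we obtain
\begin{equation}\label{eq:sq}
\prod_r\delta_r=\varepsilon S^2,
\end{equation}
where $\varepsilon$ is a nonsquare of $\F_q$ and the form $S$ is defined over $\F_q$. At $\alpha=1$ every $M_i$ is antidiagonal, so $T(1)=0$.

\begin{lemma}
If $m\ge2$, then $b=c=0$.
\end{lemma}

\begin{proof}
Suppose first that $b=c\in K_\sigma$, which includes the case $n=1$. Restrict \eqref{eq:sq} to $\alpha\in K_\sigma$. Then the product of the $m$ conjugates of
\[
b^2(\alpha-\alpha^\tau)^2+4\nu\alpha\alpha^\tau
\]
is a constant times a square. If $b\ne0$, this binary form has two distinct linear factors, each involving both variables. That is impossible for $m\ge3$. For $m=2$ it forces $\nu/b^2\in\F_q$, so that $\nu$ is a square of $\F_{q^2}$. Hence $b=0$.

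Now exclude this case, so that $n\ge3$. Each $\delta_r$ depends on $2n$ independent variables $\alpha_i,\beta_i$, with $i$ in a coset of $\langle s\rangle$. It has degree at most two in each of them, because $M_iM_{i-s}$ is affine in $\alpha_i$ and in $\beta_i$. Start from $\alpha=1$, and change only $\alpha_i$ to $\lambda$, or only $\beta_i$ to $-\lambda$. Then $\delta_r$ becomes a nonzero multiple of
\begin{equation}\label{eq:one}
\theta^2(\lambda-1)^2+4\nu_i(\lambda+1)^2,
\end{equation}
with $\theta=b_{i-s}-c_i$ or $\theta=b_i-c_{i-s}$ respectively.

Each variable occurs in two of the $\delta_r$, once in each role. By \eqref{eq:sq}, the elements $b-c^\sigma$ and $b^\sigma-c$ are therefore both zero or both nonzero. If both are zero, then $b=c\in K_\sigma$, which we excluded. So \eqref{eq:one} is never a square, and every $\delta_r$ is squarefree.

Let $m\ge3$. Each irreducible factor of $\delta_r$ divides another $\delta_{r'}$, so $\delta_r=U(\alpha)U'(\beta)$. Setting $\beta_i=\alpha_i$ in this identity shows that $U(\alpha)U'(\alpha)$ is a constant multiple of $\prod_i u_i^2$. So $U$ is a product of forms $u_i$, which contradicts \eqref{eq:one}.

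Let $m=2$. Then $\delta_0/\delta_0(1)=\delta_1/\delta_1(1)$. With $\kappa=bc/\nu$ and $\Theta=\prod_{i\in\mathbb Z/l}(u_i/2)$, we have
\begin{equation}\label{eq:two}
\frac{\delta_r}{\delta_r(1)}=\Theta\prod_{i\equiv r\ (2)}\Bigl(1-\kappa_i\frac{z_iz_i'}{u_iu_i'}\Bigr)+\frac{T_r^2}{\delta_r(1)}.
\end{equation}
Comparing the quadratic terms at $\alpha=1$ shows that
\[
\sum_i(-1)^i\kappa_i(\alpha_{i+s}-\alpha_{i+t})(\alpha_i-\alpha_{i+s+t})
\]
has rank at most two. This form has no square terms. So its monomials, if there are any, are the edges of a complete bipartite graph.

The coefficient of $\alpha_i\alpha_{i+s}$ is $\pm(\kappa_i-\kappa_{i-t})$. These monomials form odd cycles, so $\kappa^\tau=\kappa$. If $\tau^2\ne1$, the coefficient of $\alpha_i\alpha_{i+t}$ is $\pm(\kappa_i+\kappa_{i-s})$. These monomials form a $2$-regular graph on at least six vertices, so $\kappa+\kappa^\sigma=0$ and $\kappa=0$.

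Whether $\kappa=0$ or $\tau^2=1$, the products in \eqref{eq:two} now agree for $r=0,1$. Thus $T(\alpha)^2/\delta(1)\in\F_q$ for all $\alpha\in K$. Since $\delta(1)$ is a nonsquare of $\F_{q^2}$, we get $T=0$. But under the specializations leading to \eqref{eq:one}, the trace is a nonzero multiple of $\theta(\lambda-1)$. This is a contradiction.
\end{proof}

\begin{lemma}
If $m=1$, then $b=c=0$.
\end{lemma}

\begin{proof}
Here $l$ is odd, and we take $s=1$. Suppose that $(b,c)\ne(0,0)$. By \eqref{eq:sq},
\[
(T-\sqrt\varepsilon S)(T+\sqrt\varepsilon S)=4\prod_i\det M_i,\qquad \det M=\nu uu'-bczz'.
\]
The two factors on the left have degree $l$ and are conjugate over $K$.

If $bc(\nu-bc)\ne0$, then each $\det M_i$ is a quadratic form of rank three over $K$. It is irreducible and divides the two factors equally often, which is impossible since $l$ is odd.

Otherwise, the right side is a constant times $\Theta^2$, where $\Theta$ is $\prod(\alpha_i+\alpha_{i+1})$ or $\prod(\alpha_i+\alpha_{i+t})$. Both factors on the left are then scalar multiples of $\Theta$. Since $T(1)=0$, the polynomial $T$ is zero. We contradict this, using the fact that the nonsquare $\nu$ differs from $b^{\sigma+1}$ and $c^{\sigma+1}$.

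If $t=1$, then $b=0$ and $c\ne0$. Put $u_i=0$ for $i=1,3,\dots,l-2$. For these $i$,
\[
M_iM_{i-1}=u_{i-1}u_{i+1}(\nu-c_ic_{i-1})\mat1000.
\]
The upper left entry of $M_{l-1}$ is $c_{l-1}(u_0-u_{l-1})$. Hence $T\ne0$.

Otherwise, after replacing $\tau$ by $\tau^{-1}$ if necessary, $t$ is odd and $3\le t\le l-2$. Put $\alpha_0=-1$, $\alpha_{-1}=1+\lambda$, and $\alpha_i=1$ for all other $i$. Then $M_i=2\mat01\nu0$, with the following exceptions, in which the subscripts of $b$ and $c$ are suppressed:
\begin{gather*}
M_{-t-2}=\mat{c\lambda}{2+\lambda}{2\nu}0,\quad
M_{-t-1}=\mat{-2c}\lambda{2\nu}{-b\lambda},\quad
M_{-t}=\mat00{2\nu}{2b},\\
M_{-2}=\mat02{\nu(2+\lambda)}{b\lambda},\quad
M_{-1}=\mat{-c\lambda}2{\nu\lambda}{-2b},\quad
M_0=\mat{2c}200.
\end{gather*}
(If $t=l-2$, omit the first matrix and multiply the last by $1+\lambda/2$.) Since $M_{-t}$ and $M_0$ have rank one, the trace factors. It is a nonzero multiple of
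\[
\lambda(2+\lambda)\,(b_{-t}-c_{-t-1})\,\bigl(\nu-b_{-1}b_{-2}+c_0(b_{-2}-c_{-1})\bigr).
\]
This is nonzero if exactly one of $b,c$ vanishes. If $bc=\nu$, the last two factors are $b_{-t}-\nu/b_{-t-1}$ and $(\nu-b_{-1}b_{-2})(1-\nu/(b_0b_{-1}))$, and both are nonzero.
\end{proof}

The two lemmas prove Theorem \ref{rankone}.

\section{Maps with equal or trivial automorphisms}

\begin{thm}\label{special}
Let $l\ge3$.
\begin{enumerate}
\item[\rm(i)] If $\tau=\sigma^{\pm1}$, then $F$ is equivalent to a map of type {\rm(A)} or {\rm(ZP)}.
\item[\rm(ii)] If $\sigma=1$ and $g$ has rank two, then $F$ is equivalent to a map of type {\rm(BH)} or {\rm(ZP)}.
\end{enumerate}
\end{thm}

Part (i) is due to Chan and Xiong \cite{CX}. For completeness we include a short proof for large $q$.

\begin{proof}[Proof of {\rm(i)}]
Take $\tau=\sigma$. By Theorem \ref{rankone}, we may assume that every nonzero $K$-linear combination of $f$ and $g$ has rank two. The matrices of the corresponding semilinear maps then form a space $\mathbb EC$, where $\mathbb E\subset M_2(K)$ is a field of order $q^{2l}$.

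In eigenbases of $\mathbb E$ and $\mathbb E^\sigma$, the two diagonal entries of $C$ are conjugate over $K$, and so are the other two entries. If an entry vanishes, then $F$ is equivalent to some $X^{\rho+1}$, and planarity forces $\rho$ to have odd order.

Suppose that no entry vanishes. The $l$-th power of a general member of the pencil is $\diag(a_0,a_0')\Pi$. Here $\Pi$ is an alternating product of conjugates of $C$ and matrices $\diag(a_i,a_i')$ with $i\ne0$. The discriminant of the characteristic polynomial is
\[
\delta=(\Pi_{11}a_0+\Pi_{22}a_0')^2-4a_0a_0'\det\Pi.
\]
As a binary form in $a_0,a_0'$, it has discriminant $-16\Pi_{12}\Pi_{21}\det\Pi$. No variable divides an entry of $\Pi$, whereas $\det\Pi$ is a nonconstant squarefree monomial. Hence $\delta$ is irreducible. By Lemma \ref{LW} it has a nontrivial rational zero, contrary to Lemma \ref{comp}(ii).
\end{proof}

For (ii), take $t=1$. The quadratic form $f$ is nondegenerate, so the kernel of $f(v,\cdot)$ is $KJv$ for an invertible traceless matrix $J$. Write the conjugates of $g$ as $[h_iv_i,v_{i+1}]$, and put
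\[
P_i=[h_iJ_iv_i,v_{i+1}],\quad R_i=[h_iv_i,J_{i+1}v_{i+1}],\quad E=\prod_iP_i-(-1)^l\prod_iR_i.
\]
We have $g(v,\lambda Jv)=\lambda P_0+\lambda^\tau R_0$, so $E$ has no nontrivial rational zero. By Lemma \ref{LW}, it has no stable irreducible factor.

\begin{lemma}
The forms $P_0$ and $R_0$ are proportional.
\end{lemma}

\begin{proof}
Suppose not. We work on $(\mathbb P^1)^l$, where $Z_{ij}=\{P_i=R_j=0\}$ is irreducible for $i\ne j$. On $P_0=0$ we have $E=\pm\prod R_i$.

Suppose that an irreducible factor of $E$ has degree two in $v_2$. Its restriction to $P_0=0$ is divisible by $R_1R_2$, so the factor involves $v_1$ or $v_3$. By conjugation, each $v_i$ occurs in only one factor. So this factor is stable, which is impossible. Hence every irreducible factor has degree at most one in each $v_i$.

\emph{Case 1: $l\ge5$.} No factor contains both $Z_{01}$ and $Z_{02}$, so $E$ is singular along their intersection. But there $dE=(\prod_{i\ne0}P_i)\,dP_0$, which is generically nonzero.

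\emph{Case 2: $l=4$.} Along $Z_{02}$ we have $dE=P_1P_2P_3\,dP_0-R_0R_1R_3\,dR_2$. So the factor $E_1$ through $Z_{02}$ involves all four variables, and $E=E_1E_2$ with $\Phi$ interchanging the factors. On $P_0=0$, the degrees force $E_2\propto R_1R_3$ and $E_1\propto R_0R_2$. Applying $\Phi^2$, we get $E_1\propto R_0R_2$ on $P_2=0$ as well. Hence $E_1$ is a combination of $R_0R_2$ and $P_0P_2$, with nonzero coefficients. Likewise $E_2$ is such a combination of $R_1R_3$ and $P_1P_3$. This contradicts $E_2\propto R_1R_3$ on $P_0=0$.

\emph{Case 3: $l=3$.} The curve $Z_{01}$ is fixed by $\Phi^3$. Neither $P_1$ nor $R_0$ vanishes identically on it, and at most one of $P_2,R_2$ does. So $E$ is generically smooth along it. The factor through it therefore has three conjugates, and it involves at least two variables. Thus $E=L_0L_1L_2$, with $L_i$ bilinear in $v_i,v_{i+1}$.

Restriction to $P_i=0$ shows that $L_i$ is a combination of $P_i$ and $R_i$. Both coefficients are nonzero, since neither form divides $E$. So $L_2$ vanishes on $Z_{01}$ and on $Z_{10}$. It follows that $L_2=0$ is the graph of $h_1h_0$, and that $J_2h_1h_0\propto h_1h_0J_0$.

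Put $\Gamma_i=h_{i+2}h_{i+1}h_i$. Since $L_2\in\langle P_2,R_2\rangle$, the matrix $\Gamma_2^{-1}$ is a combination of $J_2$ and $h_2^{-1}J_0h_2$. So each $\Gamma_i$ is traceless. Consequently $L_i=0$ is the graph of $\theta_i=h_i\Gamma_i$, and $J_{i+1}\theta_i=\epsilon_i\theta_iJ_i$ for scalars $\epsilon_i$.

The product $\theta_2\theta_1\theta_0=\Gamma_0^4$ is scalar. Hence $\epsilon_0\epsilon_1\epsilon_2=1$, and the three $L_i$ vanish on a common curve. On this curve $R_i=\epsilon_iP_i$, because the form $[v,\Gamma_iw]$ is symmetric. So $E=2P_0P_1P_2$ there, which is not identically zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{special}(ii)}]
If $f$ is isotropic, take $f=xy$ and $J=\diag(1,-1)$. By the lemma, $g$ is a combination either of $x^\tau y$ and $xy^\tau$, or of $x^{\tau+1}$ and $y^{\tau+1}$. The first possibility gives $F(1,0)=0$. In the second, $\tau$ has odd order by Lemma \ref{comp}(iii), and $g(v,Jv)\ne0$ makes the ratio of the coefficients a nonsquare. This is type (ZP) with $\rho'=1$.

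If $f$ is anisotropic, take $f=X^{q^l+1}$ on $\F_{q^{2l}}$, and let $J$ be multiplication by $\omega$. Then $g=\Tr(\beta X^{q^d+1}+\beta'X^{q^{d+l}+1})$ with $\gcd(d,l)=1$. By the lemma one coefficient vanishes, say $\beta'$. The first factor in \eqref{eq:ker} has no zero in $\omega K^*$, so $l+d$ is odd. Then $\gcd(q^d+1,q^l+1)=2$. The second factor has no nontrivial zero, so $\beta$ is a nonsquare. This is type (BH).
\end{proof}

\section{The remaining biprojective maps}

\begin{thm}\label{general}
Suppose that $f$ and $g$ have rank two, that $\sigma$ has odd order $n\ge3$, and that $\tau^2\ne1$ and $\tau\ne\sigma^{\pm1}$. Then $F$ is equivalent to a map of type {\rm(GK)}.
\end{thm}

We first set up the tools, and then treat the possible values of $m=l/n$.

\subsection{The graph and its variety}

Consider the $4$-regular graph on $\mathbb Z/l$ with \emph{horizontal edges} $(i,i+s)$ and \emph{rungs} $(i,i+t)$. The horizontal edges form $m$ cycles of length $n$, called \emph{rows}. The rungs $(i,i+t)$ with $i$ in a given row form a \emph{layer}.

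Each edge $e=(i,j)$ carries a conjugate $F_e(v)$ of $f$ or $g$, which is a nondegenerate bilinear form in $v_i,v_j$. Orthogonality with respect to $F_e$ \emph{transports} $\mathbb P(V_i)$ to $\mathbb P(V_j)$. The transport around a cycle is its \emph{holonomy}. By Lemma \ref{comp}(ii), the holonomy of a row, or of a cycle of rungs, has distinct eigenvalues.

The determinant of $F(v,\cdot)$ is not the zero polynomial. Hence
\begin{equation}\label{eq:noJ}
\text{there is no invertible linear map $J$ with $F_e(v,Jv)=0$ for all $e$ and $v$.}
\end{equation}

For edge weights $a=(a_e)\in k^{2l}$, put
\[
F_a=\sum_e a_eF_e,\qquad D(a)=\det F_a,\qquad I=\{(a,v):v\in\rad F_a\}.
\]
The polynomial $D$ is homogeneous of degree four in the four weights at any vertex, so its factors are homogeneous in these weights too. Every component of $I$ has dimension at least $2l$. Rescaling the $v_i$, and the weights inversely, is an action of a connected group, so it preserves each component.

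\begin{lemma}\label{nostable}
Let $Z\subseteq\{D=0\}$ be defined by forms of degree at most $2l$. Then $Z$ has no stable component of codimension at most two. Moreover, no stable component of $I$ contains a point with $v\ne0$ and $\dim\rad F_a\le2$.
\end{lemma}

\begin{proof}
By planarity, $D$ has no nontrivial rational zero. So the first claim follows from B\'ezout's inequality and Lemma \ref{LW}. On a component as in the second claim, the generic corank $c$ is $1$ or $2$. The closure of its projection is then a component of the locus of corank at least $c$, and it has codimension at most $c$.
\end{proof}

To \emph{eliminate} variables on which a quadratic form is nondegenerate means to pass to the Schur complement. This preserves the radical.

\begin{lemma}\label{local}
Let $(a,v)\in I$ and $R=\rad F_a$, and put $W=\{w\in R:F_e(v,w)=0\text{ for all }e\}$. The point $(a,v)$ lies on only one component of $I$ in each of the following cases.
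\begin{enumerate}
\item[\rm(i)] $W=0$.
\item[\rm(ii)] $W=\langle w\rangle$, and the quadratic form $b\mapsto G_b(v,w)$ has rank at least three. Here $b$ ranges over the weights on a set of edges whose forms vanish on $R$, and $G_b$ is the part of degree two in $b$ of the form obtained from $F_{a+b}$ by eliminating a complement of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For arbitrary $b$ near $0$, elimination gives a form $G(b)=F_b|_R+G_b+\cdots$. Near our point, $I$ is the set of $(b,u)$ with $u\in R$ and $G(b)(u,\cdot)=0$. The differential of these equations has image the annihilator of $W$. So $I$ is smooth in case (i). In case (ii), it is the hypersurface $G(b)(u,w)=0$ in a smooth variety. The leading form of this equation is a quadric of rank at least three, and hence is irreducible.
\end{proof}

Fix a vertex $j$, and write $a=(a',z)$, where $z\in k^4$ lists the weights at $j$. Suppose that $F_{a'}$ is nondegenerate on $\bigoplus_{i\ne j}V_i$. Elimination leaves a form $G_z$ on $V_j$ that is quadratic in $z$. For fixed $a'$ and $v_j$, the equations $G_z(v_j,\cdot)=0$ define an intersection of two quadrics in $\mathbb P^3$, which we call a \emph{fibre at $j$}.

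A point of $I$ is \emph{regular at $j$} if these two quadrics have independent differentials there. Such a point is smooth on $I$. For a component $C$ of $I$, let $d_j(C)$ be the largest total degree of generically regular curves that lie in $C$ and in a single fibre at $j$.

\begin{lemma}\label{four}
We have $\sum_Cd_j(C)\le4$.
\end{lemma}

\begin{proof}
For each $C$, cut the curves with a general plane $H$. At the resulting $d_j(C)$ points, the projection to the space of triples $(a',v_j,H)$ is \'etale. So for a general triple, the two conics in $H$ have at least $d_j(C)$ isolated common points that belong only to $C$. Now apply B\'ezout's theorem.
\end{proof}

Number the vertices along a row by the integers, with period $n$. Since $n$ is odd, we can choose \emph{standard bases} in which the horizontal forms are $[v_i,v_{i+1}]$ and $v_{i+n}=\Gamma^{-1}v_i$, with $\det\Gamma=1$. Unless stated otherwise, horizontal edges have weight $1$ and rungs have weight $0$. We use the following facts repeatedly.
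\begin{itemize}
\item A path with an even number of vertices is nondegenerate.
\item The path $0,1,\dots,2r$ has a two-dimensional radical, given by $v_0=v_2=\dots=v_{2r}$ and $v_i=0$ for odd $i$.
\item If the horizontal edges at $j$ have weights $z_1,z_2$, then eliminating the rest of the row leaves $z_1z_2Q_j(v_j)$. The form $Q_j(v)=[\Gamma v,v]$ is nondegenerate and vanishes on the eigenlines of $\Gamma$.
\end{itemize}
We also note that if $Q,Q'$ are non-proportional binary quadratic forms, then $Q(v,\cdot)$ and $Q'(v,\cdot)$ are independent for general $v$.

\subsection{One row}

\begin{lemma}\label{m1}
We have $m\ne1$.
\end{lemma}

\begin{proof}
Suppose that $m=1$. We may take $s=1$ and $t$ odd, with $3\le t\le l-2$. In standard bases the rung forms are $[h_iv_i,v_{i+t}]$, where $h_{i+l}=\Gamma^{-1}h_i\Gamma$. For a matrix $A$, write $Q_A(v)=[Av,v]$. Two nonscalar matrices have proportional forms exactly when they commute.

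We first show that no $h_i$ shares an eigenvector with $\Gamma$. The two eigenlines of $\Gamma$ define two points of $(\mathbb P^1)^l$, which $\Phi$ permutes. If $\Phi$ fixes them, a shared eigenvector gives a nontrivial zero of $F$. If $\Phi$ interchanges them, so does $\Phi^l$, and a shared eigenvector makes every $h_i$ commute with $\Gamma$. The traceless part of $\Gamma$ then contradicts \eqref{eq:noJ}.

Let $X_j\subset I$ be the closure of the set of points whose weights are supported exactly on the path $j,j+1,\dots,j+l-1$. It is irreducible and fixed by $\Phi^l$. Give weight $1$ to the path $2,\dots,l-1$ and to the edge $(0,1)$, and weight $0$ to all other edges. With a general vector $v$ of the radical $R\cong k^2$, this defines a point of $X_0\cap X_2$. If this point lies on only one component of $I$, that component is stable, contrary to Lemma \ref{nostable}.

The nonzero edge forms on $R$ are the $Q_{\Gamma h_i}$ with $i$ even and $l+2-t\le i\le l-1$. If two of them are independent, Lemma \ref{local}(i) applies. Otherwise $W=\langle w\rangle$. Put $\lambda(A)=Q_A(v,w)$. Then $\lambda$ vanishes on $k[\Gamma h_{l-1}]$, and for general $v$ it is nonzero on any given matrix outside this algebra.

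Give the edges $(l-1,l)$, $(l-t,l)$, $(1,2)$, $(1,1+t)$ weights $b_1,b_2,b_1',b_2'$. With $h=h_{l-t}$ and $h'=h_{l+1}$, elimination gives
\begin{equation}\label{eq:hess}
G_b(v,w)=\lambda\bigl(\Gamma(b_1'+b_2'h')(b_1+b_2h)\bigr).
\end{equation}
This form has rank four in each of the following two situations.
\begin{itemize}
\item All $\Gamma h_i$ with $i$ even commute. Then $\lambda$ vanishes at $\Gamma h$ and $\Gamma h'$, but not at $\Gamma$ or at $\Gamma h'h=(\Gamma h')\Gamma^{-1}(\Gamma h)$.
\item All $h_i$ with $i$ even commute. Then $A\mapsto\lambda(\Gamma A)$ is a nonzero functional on $k[h]$ whose kernel is spanned by the unit $h_{l-1}$. The kernel contains no nonzero ideal, so \eqref{eq:hess} is nondegenerate.
\end{itemize}
In both situations Lemma \ref{local}(ii) applies.

By conjugation, we are left with the case where $t=3$ and, for every $i$, neither the pair $\Gamma h_i,\Gamma h_{i+2}$ nor the pair $h_i,h_{i+2}$ commutes.

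\emph{Case 1: $l\ge7$.} Take the path $0,\dots,l-1$, give the edge $(1,2)$ weight $z$, and add the rung $(3,6)$ with a general weight $\beta$. Put $Y=1+\beta h_3$. The radical is given by $v_4=v_6=\dots=v$, $v_2=\operatorname{adj}(Y)v$ and $v_0=zv_2$. Now give $(l-1,l)$, $(l-3,l)$, $(l-1,l+2)$ weights $a_1,a_2,a_3$. Up to a constant, $D$ restricts to
\begin{equation}\label{eq:conic}
\det\bigl(za_1Q_{Y\Gamma}+za_2Q_{Y\Gamma h_{l-3}}+a_3Q_{Y\Gamma h_{l-1}}\bigr).
\end{equation}

We claim that these three forms are independent. Otherwise $(Y\Gamma)^{-1}$ lies in the three-dimensional space $\Lambda=\langle1,h_{l-3},h_{l-1}\rangle$ for general $\beta$. So $\Lambda$ contains $\Gamma^{-1}$ and $\Gamma^{-1}h_3^{-1}=h_{l+3}^{-1}\Gamma^{-1}$. The first inclusion and its conjugates give $\Lambda=\langle1,\Gamma,h_i\rangle$ for every even $i$. The second then makes $\Lambda$ a proper subalgebra containing $\Gamma$ and $h_{l+3}$. So these two matrices share an eigenvector, which we have excluded.

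Thus \eqref{eq:conic} is a power of $z$ times an irreducible polynomial, which involves $z$ and has degree two in $a_1$. Let $D_1$ be the irreducible factor of $D$ whose restriction contains this polynomial. It is the only factor that vanishes on all weights supported on the path and the rung $(3,6)$. So it is fixed by $\Phi^l$.

Since $D_1$ is not stable and $l$ is odd, three consecutive shifts of $D_1$ are distinct. The degrees of $D_1$ at the vertices $-1,0,1$ are at least $2,2,1$. So $D$ has degree at least five at some vertex, a contradiction.

\emph{Case 2: $l=5$.} The graph is complete. For an edge $T$, let $X_T\subset I$ be the closure of the set of points of corank two whose weights are supported on the six edges joining $T$ to its complement. It is irreducible and fixed by $\Phi^5$.

Fix $j$, and split the other four vertices into pairs $\{a,b\}$ and $\{c,d\}$. Let these two edges be the only ones away from $j$ with nonzero weight. Then $G_z=z_az_bQ+z_cz_dQ'$, where $Q,Q'$ are the forms of the two triangles through $j$. Call the splitting \emph{good} if $Q$ and $Q'$ are independent. For a good splitting, a general fibre consists of four generically regular lines. One of them lies in each $X_T$ for which $T$ meets both pairs.

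The splitting $\{j+1,j+2\},\{j+3,j+4\}$ is good, since $\Gamma h_i$ and $\Gamma h_{i+2}$ do not commute. Interchanging $\sigma$ and $\tau$ in the argument so far shows that $\{j+1,j+3\},\{j+2,j+4\}$ is good too. Only $\{j\pm1\},\{j\pm2\}$ can fail to be good. Hence $X_T$ lies on a unique component $C_T$, and $d_j(C_T)\ge1$ for the three vertices $j\notin T$.

Each $C_T$ has five conjugates, so Lemma \ref{four} gives $\sum_jd_j(C_T)\le4$. The same lemma shows that all $C_T$ are conjugate, since two orbits would contribute at least six. So $C_T=C_{T'}$ for some horizontal edge $T$ and some rung $T'$, and the bound forces $T$ and $T'$ to meet.

Write $T=\{e,a\}$ and $T'=\{e,b\}$, and let $j,j'$ be the remaining vertices. The congruences $j'+e\equiv2j$ and $j+e\equiv2j'$ cannot both hold modulo $5$. So we may assume that $\{a,b\},\{j',e\}$ is good at $j$. Then $d_j(C_T)\ge2$, and $\sum_id_i(C_T)\ge5$. This is a contradiction.
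\end{proof}

\subsection{Several rows}

Now let $m\ge2$. Call a rung \emph{monomial} if its matrix is diagonal or antidiagonal in eigenbases of the row holonomies. By conjugation, either all rungs are monomial or none is.

\begin{lemma}\label{mono}
No rung is monomial.
\end{lemma}

\begin{proof}
Suppose that all rungs are monomial. Take coordinates $x_i,y_i$ along the eigenlines, so that the horizontal forms are antidiagonal. A power of $\Phi$ that shifts by $s$ commutes with $\Phi$, so it interchanges the eigenlines on every row or on none. Hence all rungs of a layer have the same type. By interchanging $x$ and $y$ on suitable rows, we can make all layers but a prescribed one antidiagonal. The prescribed layer is then diagonal, by \eqref{eq:noJ} with $J=\diag(1,-1)$.

A \emph{band} consists of $r\le m$ consecutive rows and the $r-1$ layers between them. On a band we can thus write $F_a=\sum M_{ij}x_iy_j$. For a single row, $M$ is cyclic bidiagonal up to permutations. Its determinant is a nonzero multiple of the product of the weights, and its inverse has no zero entry.

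For $r\ge2$, we claim that $\det M$ is irreducible. With no rungs it is a multiple of the product of all horizontal weights, so each horizontal edge is assigned to exactly one factor. With a single rung it is a monomial times an irreducible binomial. The term of this binomial that is free of the rung contains the four horizontal weights at the ends of the rung. So these four edges are assigned to the same factor. By connectedness one factor receives all horizontal edges, and by degrees it is the only factor.

At a zero of the binomial with nonzero weights, $M$ has corank one. Its left and right kernel vectors have no zero entry on the two rows concerned. By irreducibility, they have no zero entry at all at a general zero of $\det M$.

Let layer $r$ join rows $r$ and $r+1$. Let $X_r\subset I$ be the closure of the set of points of corank two whose weights vanish on layer $r$. By the claim, $X_r$ is irreducible. It suffices to find a point of $X_{r-1}\cap X_r$ that lies on only one component of $I$, for that component is then stable.

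Give layers $r-1$ and $r$ weight zero. If $m\ge3$, take a general zero of $\det M$ on the band of the rows other than $r$. If $m=2$, give one edge of the other row weight zero. The radical is $\{\xi x+\eta y\}$, where $x$ and $y$ are the two kernel vectors. Every edge form restricts to a multiple of $\xi\eta$, and not all these multiples are zero. So for general $v=\xi x+\eta y$, the space $W$ is spanned by $w=\xi x-\eta y$.

Now put weights $b$ on layer $r-1$ and $b'$ on layer $r$. Take the first layer antidiagonal and the second diagonal, and eliminate row $r$. This gives
\[
G_{b,b'}(v,w)=\xi^2G_1(b,b')-\eta^2G_2(b,b'),
\]
where $G_1$ and $G_2$ are bilinear. Let $M_r$ be the matrix of row $r$. Up to scaling rows and columns, $G_1$ is the submatrix of $M_r^{-1}$ on
\[
U=\{i:x_{i-t}\ne0\},\qquad U'=\{i:x_{i+t}\ne0\}.
\]
If $m\ge3$, this is all of $M_r^{-1}$.

If $m=2$, then $U$ and $U'$ are translates of $\{0,2,\dots,n-1\}$ along the row, and they are distinct because $\tau^2\ne1$. So some edge of the row joins the complement of $U$ to the complement of $U'$. Complementary submatrices of a matrix and of its inverse have the same nullity. Hence $G_1$ has rank at least two.

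In both cases Lemma \ref{local}(ii) applies, and we obtain a contradiction.
\end{proof}

Join a vertex $j$ to the row of $j\pm t$ by a single rung of weight $z$, and eliminate that row. This leaves $z^2Q_j^\pm(v_j)$ for a nondegenerate form $Q_j^\pm$. By Lemma \ref{mono}, $Q_j^\pm$ is not proportional to $Q_j$.

\begin{lemma}\label{m4}
We have $m=2$.
\end{lemma}

\begin{proof}
If $m=3$, then $\tau$ has odd order, and $\gcd(t,l)$ is $1$ or at least $5$. After interchanging $\sigma$ and $\tau$, it is therefore enough to exclude $m\ge4$.

Let $j'=j+t$. Use only the rungs $(j-t,j)$, $(j,j')$ and $(j',j'+t)$, the middle one with weight $1$, and let the horizontal weights at $j$ and $j'$ vary. Elimination leaves
\[
(\alpha Q_j+\beta Q_j^-)(v_j)+F_{(j,j')}(v)+(\alpha'Q_{j'}+\beta'Q_{j'}^+)(v_{j'}),
\]
where $\alpha,\beta,\alpha',\beta'$ are arbitrary. A general pair $(v_j,v_{j'})$ lies in the radical for exactly one choice of these coefficients. Each of the pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ is then general.

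The fibre at $j$ through this point is
\[
z_1z_2=\alpha z_4^2,\qquad z_3^2=\beta z_4^2.
\]
It consists of two generically regular conics. Changing the sign of $v$ on the row of $j-t$ interchanges them. So the component $C$ through our point has $d_j(C)=4$, and likewise $d_{j'}(C)=4$. By Lemma \ref{four}, each vertex $j$ has exactly one component $C_j$ with $d_j(C_j)>0$, and $C_j=C_{j+t}$.

Next use only the rungs $(j,j+t)$ and $(j-s-t,j-s)$, with weights $z$ and $z'$, and give the edge $(j-s,j)$ weight $\alpha$. Elimination leaves $\alpha Q_j+z^2Q_j^++z'^2Q_{j-s}^-$, where $V_j$ and $V_{j-s}$ are identified along the rest of the row. A general vector lies in the radical for some choice with $zz'\ne0$. The resulting point is regular at both $j$ and $j-s$. So $C_j=C_{j-s}$, and $C_j$ is stable. This contradicts Lemma \ref{nostable}.
\end{proof}

\subsection{Two rows}

Now $l=2n$ and $\tau$ has even order. Write $i$ for the vertex $is$, and $\bar\imath$ for the vertex $is+t$. The rungs are
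\[
e_i=(i,\bar\imath),\qquad e_i'=(i,\overline{i+\delta}),\qquad\text{where }\delta s\equiv-2t\pmod l.
\]
Replacing $\sigma$ by $\sigma^{-1}$ if necessary, we take $\delta$ even with $2\le\delta\le n-1$. The map $\Phi^n$ interchanges $i$ and $\overline{i+\delta/2}$.

\begin{lemma}\label{toric}
There are coordinates in which each $F_e$ is a multiple of $x_ix_j+\gamma_ey_iy_j$, and $\gamma_e=1$ for every horizontal edge.
\end{lemma}

\begin{proof}
Take standard bases in which both row holonomies $\Gamma_0,\Gamma_1$ are diagonal. By Lemma \ref{comp}(iii), $f$ has no nontrivial zero, so $\Phi^l$ interchanges the two eigenlines at each vertex. A rung matrix with a zero entry would thus be monomial. So all entries are nonzero.

For even integers $i,i'$ with $i'-i\equiv0$ or $\delta\pmod{2n}$, let
\[
B(i,i')=(B_{11}:B_{12}:B_{21}:B_{22})\in(k^*)^4/k^*
\]
be the matrix of the rung from $i$ to $\overline{i'}$, in the bases numbered $i$ and $i'$. This torus is generated by the subgroups
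\[
T_0=\{(z:z:1:1)\},\quad T_1=\{(z:1:z:1)\},\quad T_2=\{(z:1:1:z)\},
\]
any two of which meet trivially. Adding $2n$ to $i$ multiplies $B(i,i')$ by an element $\theta_0\in T_0$, and adding $2n$ to $i'$ multiplies it by an element $\theta_1\in T_1$. The parameter $\mu_r$ of $\theta_r$ is the eigenvalue ratio of $\Gamma_r^2$.

Call a set of pairs $(i,i')$ \emph{close} if each coordinate varies by at most $n-1$ on it. We claim that the matrices of a close set lie in one coset of some $T_r$.

Put weights $b$ on these rungs, and let $B=\sum b_eB_e$. In each row, choose a path through all $n$ vertices that has the ends of these rungs in its even positions. Give the two omitted horizontal edges weights $\alpha$ and $\alpha'$. After rescaling $\alpha$, the polynomial $D$ restricts to a multiple of
\[
(\alpha\alpha'-B_{11}B_{22}-B_{12}B_{21})^2-4B_{11}B_{12}B_{21}B_{22}.
\]
If the last product is not a square, this polynomial is irreducible. Then a factor of $D$ has degree four in a rung weight. It is the only factor that involves the weights at an end of that rung. By conjugation each vertex belongs to just one factor, and adjacent vertices belong to the same one. So $D$ is irreducible, contrary to Lemma \ref{nostable}. Hence the four linear forms $B_{ij}$ are proportional in pairs, which is the claim.

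Whether the ratio of two close matrices lies in $T_r$ depends only on the two rungs. Conjugation by $\Phi$ preserves this property for $T_2$, and interchanges it for $T_0$ and $T_1$.

Suppose that $B(0,\delta)\ne B(0,0)$. In the close set $\{(0,0),(0,\delta),(\delta,\delta)\}$, the first two rungs and the last two are conjugate under an odd power of $\Phi$. So the coset is one of $T_2$. The close set $\{(0,0),(0,\delta),(2,2)\}$ then gives $B(2,2)/B(0,0)\in T_2$.

If instead $B(0,\delta)=B(0,0)$, then $B(2,2)/B(0,0)=B(2,2+\delta)/B(0,\delta)$. These two pairs of rungs are also conjugate under an odd power of $\Phi$, so the common ratio lies in $T_2$.

In either case all $B(i,i)$ and $B(i,i+\delta)$ lie in one coset of $T_2$. In particular $\theta_0\theta_1\in T_2$, that is, $\mu_0=\mu_1=\pm1$.

Suppose that $\mu_0=\mu_1=-1$. Then $B(n-1,\delta-n-1)/B(0,0)$ lies in $\theta_1T_2\ne T_2$. If $\delta=2$, these two rungs are interchanged by $\Phi^n$, which forces their ratio into $T_2$. If $\delta\ge4$, the set
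\[
\{(0,0),\ (n-1,\delta-n-1),\ (n-3,\delta-n-3)\}
\]
is close. The ratio of its last two matrices lies in $T_2$, and it is nontrivial because $\theta_0\theta_1\ne1$. So all three matrices lie in one coset of $T_2$. Both cases are contradictory.

Thus $\mu_0=\mu_1=1$, and $\Gamma_0,\Gamma_1$ are multiples of $\diag(1,-1)$. Use an even-numbered basis at each vertex, and rescale on each row so that the coset is $T_2$ itself. Then every edge form is a combination of $xx'+yy'$ and $xy'+yx'$. All these forms are diagonal in the coordinates $x\pm y$. Since the rows are odd cycles, a last rescaling makes $\gamma_e=1$ on them.
\end{proof}

Since no rung is monomial, $\gamma_e^2\ne1$ for every rung. So the coordinate axes of $V_j$ are the only pair of lines that is orthogonal for both $Q_j$ and $Q_j^+$. It follows that $\Phi$ preserves or interchanges the $x$-space and the $y$-space. It also follows that $\gamma_{\Phi e}=\pm\gamma_e^{\pm q}$, with signs independent of the rung $e$. We deduce:
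\begin{gather}
\gamma_e\gamma_{e'}\ne1\quad\text{if $e,e'$ are consecutive rungs of a layer;}\label{eq:g1}\\
\gamma_e\ne\gamma_{e'}\quad\text{if $e,e'$ are the two rungs at a vertex.}\label{eq:g2}
\end{gather}
Indeed, one such equality would imply all its conjugates. In \eqref{eq:g1} this would give $\gamma_e^2=1$, because $n$ is odd. In \eqref{eq:g2} it would make the holonomy of a cycle of rungs trivial.

Write $\gamma_0,\gamma_1,\gamma_2,\gamma',\gamma''$ for the parameters of $e_0,e_1,e_2,e_0',e_{n-1}'$.

\begin{lemma}\label{last}
We have $\delta=2$ and $\gamma_0\gamma''=1$.
\end{lemma}

\begin{proof}
Suppose not. Absorb the scalar factors of the $F_e$ into the weights. Then $D=D_+D_-$, where $D_+$ and $D_-$ are the determinants on the $x$-space and the $y$-space. We shall find a stable component of $Y=\{D_+=D_-=0\}$, contrary to Lemma \ref{nostable}.

Both $D_\pm$ are quadratic forms in the four weights at a vertex $j$. Consider the projection of $Y$ that forgets these weights, and call a component \emph{$j$-dominant} if it dominates the target. The fibres are cones. A $j$-dominant component meets every fibre in dimension at least two. Conversely, every component through a point of a two-dimensional fibre is $j$-dominant.

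In both rows, give the edge $(i,i+1)$ weight $(-1)^i$ for $0\le i\le n-2$, and give the last edge weight $0$. Call this point $a^0$. The fibre at $0$ through $a^0$ is defined by $(b_0+b')^2$ and $(\gamma_0b_0+\gamma'b')^2$, where $b_0,b'$ are the weights of $e_0,e_0'$. By \eqref{eq:g2} it has dimension two. The same holds at the vertex $\bar\delta$.

Now give $e_0,e_1,e_2,e_0'$ weights $b_0,b_1,b_2,b'$. The support is bipartite, and one class is
\[
\mathcal A=\{0,2,\dots,n-1\}\cup\{\bar1,\bar3,\dots,\overline{n-2}\}.
\]
Write $\bar x_i$ for the coordinate at $\bar\imath$. A kernel vector $x$ supported on $\mathcal A$ satisfies
\begin{equation}\label{eq:kv}
\bar x_1=-b_0x_0,\qquad x_2=x_4=\dots=x_{n-1}=(1-b_0b_1)x_0,\qquad \bar x_{\delta-1}=b'x_0\ \text{ if }\delta\ge4.
\end{equation}
The same holds for $y$, with each rung weight multiplied by its parameter $\gamma$. Nonzero kernel vectors $x$ and $y$ exist exactly when
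\[
b_0+b'+b_2(1-b_0b_1)=0,\qquad \gamma_0b_0+\gamma'b'+\gamma_2b_2(1-\gamma_0\gamma_1b_0b_1)=0.
\]
These equations are linear in $b_0,b'$. By \eqref{eq:g2}, they define a surface $\mathcal S$ through $a^0$, parametrized by $b_1,b_2$. By \eqref{eq:g1}, $b'$ is not identically zero on $\mathcal S$. If $\delta=2$, then $\gamma_2\ne\gamma'$ by \eqref{eq:g2}, so $b_0$ is not identically zero either.

Let $a$ be a general point of $\mathcal S$. On the $x$-space and on the $y$-space, the form has corank two, with one kernel vector on each class. So the leading forms of $D_\pm$ at $a$ are multiples of $u_\pm u_\pm'-w_\pm^2$. Here $u_\pm$, $u'_\pm$ and $w_\pm$ are linear forms in the weights inside $\mathcal A$, inside the other class, and between the classes respectively. The forms $u'_\pm$ are nonzero and $w_+,w_-$ are independent, because this is so at $a^0$.

The edges $(n-1,0)$ and $e'_{n-1}$ lie inside $\mathcal A$. Their coefficients in $u_+$ are proportional to $(x_0,\bar x_{\delta-1})$, and those in $u_-$ to $(y_0,\gamma''\bar y_{\delta-1})$. By \eqref{eq:kv}, these pairs are independent provided that $\gamma_0\gamma''\ne1$ when $\delta=2$, and that $\gamma'\gamma''\ne1$ when $\delta\ge4$. The first condition is our assumption, and the second is \eqref{eq:g1}. So $u_+$ and $u_-$ are independent.

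The two leading forms therefore define an irreducible and generically reduced complete intersection. Indeed, it is a graph where $u_+'u_-'\ne0$, and the rest has smaller dimension. This complete intersection is the tangent cone of $Y$ at $a$, so only one component of $Y$ passes through $a$.

The fibre at $0$ through $a$ has dimension two, by specialization to $a^0$. Both of its quadrics are singular at $a$, so each of its components contains $a$. Hence every $0$-dominant component contains $a$, and there is exactly one such component. By conjugation, there is a unique $j$-dominant component $C_j$ for each vertex $j$. The point $a^0$ shows that $C_0=C_{\bar\delta}$.

Finally, give all rungs and the edge $(n-1,0)$ weight $0$, and all other edges weight $1$. At each of the vertices $0$ and $n-1$, the fibre is defined by two forms $z_1z_2-G_\pm(z_3,z_4)$. We have $G_+\ne G_-$ because $\gamma_e^2\ne1$, so both fibres have dimension two. Thus $C_0=C_{n-1}$, and $C_0$ is stable.
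\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{general}}]
Write $\bar x=x^{q^n}$ for $x\in K$. Since $\delta=2$, after inverting $\sigma$ we have $x^\tau=\bar x^\sigma$. By Lemma \ref{comp}, we may take $g=x^\tau y+cxy^\tau$ with $c\ne0$.

The coordinate axes are now the eigenlines of the holonomy of a cycle of rungs, so they are the axes of Lemma \ref{toric}. Hence the matrix of $f$ is diagonal or antidiagonal. Since $f$ has no nontrivial zero, we may take $f=x^{\sigma+1}+\nu y^{\sigma+1}$ with $\nu$ a nonsquare.

Return to the original numbering of the vertices. The condition $\gamma_0\gamma''=1$ says that the cycle $i,\ i+s,\ i+n,\ i+t$ has trivial holonomy. In the coordinate $\zeta=x/y$, its four transports at $i=0$ are
\[
\zeta_0\zeta_s=-\nu,\qquad \zeta_s=-\bar c\,\zeta_n,\qquad \zeta_n\zeta_t=-\bar\nu,\qquad \zeta_t=-c\,\zeta_0.
\]
They compose to the identity exactly when $\nu c=\bar\nu\bar c$. So $\nu c\in\F_{q^n}^*$, and $F$ has type (GK).
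\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By Lemma \ref{comp} and Theorem \ref{rankone}, we may assume that each nontrivial automorphism among $\sigma,\tau$ has order at least three, and that its component has rank two. If one automorphism is trivial, or if $\tau=\sigma^{\pm1}$, we apply Theorem \ref{special}. Otherwise, Lemma \ref{comp}(iii) allows us to assume that $\sigma$ has odd order, and we apply Theorem \ref{general}.
\end{proof}

We end with the resulting counts of isotopism classes. In (ZP) and (GK), rescaling $y$ allows us to fix $\nu$. Theorems \ref{bh} and \ref{main} therefore give the following.
\begin{enumerate}
\item[(1)] For every odd $q$ and every $l>2$, the presemifields $BH(q,l,d)$ form exactly $\phi(l)/2$ classes.
\item[(2)] For $q>(2l)^{10}$ and $l\not\equiv2\pmod4$, the planar biprojective maps of $K^2$ give at most $3l^2$ classes.
\item[(3)] For $q>(2l)^{10}$ and $l\equiv2\pmod4$, they give at most $3l^2+lq^{l/2}$ classes.
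\end{enumerate}
The lower bound of \cite{GK} for commutative semifields of order $N=q^{2l}$ has size $N^{1/4}$, up to logarithmic factors. By (2) and (3), biprojective maps in this range of $q$ cannot improve the exponent $1/4$.

\end{document}
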